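\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\begin{document}

\title{The average singular series of elliptic curves,\\ beyond the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the average, over Weierstrass equations of height about $X$, of the singular series truncated at $X^\theta$, for every $\theta<7/6$. Under the Riemann hypothesis for elliptic curves, we deduce better than square-root cancellation, on average, in sums of $\mu(n)a_n(E)$ that are longer than the conductor.
\end{abstract}

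\tableofcontents

\section{Introduction}

\subsection{Statements of main results}

For integers $A$ and $B$, consider the equation
\[
E_{A,B}\colon y^2=x^3+Ax+B,
\]
whose height is $\max\{4|A|^3,27B^2\}$. We write $\Delta=4A^3+27B^2$, and we call $(A,B)$ \emph{minimal} if no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$. Let $N_q$ be the number of solutions of the equation modulo $q$, and define $\fa_q=\fa_q(A,B)$ by
\[
N_q/q=\sum_{d\mid q}\fa_d .
\]
The \emph{singular series} $\sum_q\fa_q$ is the expansion of the product of the local densities of $E_{A,B}$. In the sense of Abel summation, it is finite exactly when the analytic rank is at most $1$; see \S\ref{sec-background}.

Fix a smooth, compactly supported function $w$ on $\R^2$, and a smooth function $V$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Our main result is unconditional.

\begin{theorem}\label{thm-main}
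For $1\le Y\le X^{7/6}$ and $\epsilon>0$, we have
\[
\sum_{A,B\in\Z}w\Bigl(\frac{A}{X^{1/3}},\frac{B}{X^{1/2}}\Bigr)\sum_{(q,6)=1}\fa_q(A,B)\,V\Bigl(\frac qY\Bigr)
=X^{5/6}\int_{\R^2}w+O_\epsilon\bigl(X^{3/4+\epsilon}+YX^{-1/3+\epsilon}\bigr).
\]
\end{theorem}

Thus the truncated singular series has average $1$ for $Y\le X^{7/6-\epsilon}$, although the conductors of the curves are $O(X)$. The proof also allows congruence conditions on $(A,B)$, with polynomial dependence on the modulus.

We have $\fa_p=-a_p/p$, so the singular series is closely related to the reciprocal of $L(E,s)=\sum a_n(E)n^{-s}$. This leads to the following consequence.

\begin{theorem}\label{thm-grh}
Assume the Riemann hypothesis for the $L$-functions of elliptic curves over $\Q$. Suppose that the support of $w$ avoids the curve $4a^3+27b^2=0$, and let $W$ be smooth and supported in $[1/2,2]$. For every $\epsilon>0$ there is a $\delta>0$ such that, for $X^\epsilon\le Y\le X^{7/6-\epsilon}$,
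\[
\sum_{(A,B)\ \mathrm{minimal}}w\Bigl(\frac{A}{X^{1/3}},\frac{B}{X^{1/2}}\Bigr)\sum_{(n,6)=1}\frac{\mu(n)a_n(E_{A,B})}{n}\,W\Bigl(\frac nY\Bigr)\ll X^{5/6-\delta}.
\]
\end{theorem}

The Riemann hypothesis applied to one curve at a time gives only $O(X^{5/6+\epsilon})$ here.

The conjectures of Poonen and Rains \cite{PR} imply that almost all elliptic curves have rank at most $1$. The algebraic evidence includes the first moments of Bhargava and Shankar \cite{BS} and the second moment bound of Bhargava, Shankar, and Swaminathan \cite{BSS}. The analytic evidence comes from averaging sums of $a_n(E)$ over the family, and is limited by the length of the sums that can be treated. In their conditional bounds for the average rank, Brumer \cite{Br}, Heath-Brown \cite{HB}, and Young \cite{Y1} treated sums over primes of length $X^\theta$ for $\theta<5/9$, $\theta<2/3$, and $\theta<7/9$, respectively; see \cite{Y2} for sums over integers. Sawin and Sutherland \cite{SS} treat sums of length comparable to the conductor, but weighted by the root number, using the functional equation of each curve. To our knowledge, Theorem~\ref{thm-main} is the first estimate at or beyond the conductor in which the saving comes from the variation of the curve.

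These results fall short of the central conjectures. They establish no new case of the Poonen--Rains conjecture, and they do not improve the known bounds on the average rank. The method is specific to the coefficients $\fa_q$, and does not apply to sums over primes or to $a_n(E)$ without the sign $\mu(n)$.

\subsection{Background on singular series and ranks}\label{sec-background}

Write $e(x)=\exp(2\pi ix)$. The function $q\mapsto\fa_q$ is multiplicative, and orthogonality of characters gives
\begin{equation}\label{eq-aq}
\fa_q(A,B)=q^{-2}\sum_{\substack{l\bmod q\\(l,q)=1}}\ \sum_{x,y\bmod q}e\Bigl(\frac{l(x^3+Ax+B-y^2)}{q}\Bigr).
\end{equation}
Suppose that $\Delta\ne0$. If $p\nmid 6\Delta$, then $\fa_p=-a_p/p$, and $\fa_{p^j}=0$ for $j\ge2$ by Hensel's lemma. Comparing Euler factors, we find that
\[
\sum_{(q,6)=1}\fa_q\,q^{-s}=\frac{H(s)}{L(E_{A,B},1+s)\,\zeta(1+2s)},
\]
where $H$ is holomorphic for $\operatorname{Re}s>-1/6$ and $H(0)\neq0$. Hence the series has a zero at $s=0$ in analytic rank $0$, a finite nonzero value in analytic rank $1$, and a pole in higher analytic rank.

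\subsection{Summary of the proof}

Put $T=X^{1/6}$, so that $A\ll T^2$ and $B\ll T^3$, and consider moduli $q\asymp Y$. Poisson summation in $(A,B)$ produces, essentially, the sum
\[
\sum_{q\asymp Y}\ \sum_{h\ll Y/T^2}\ \sum_{k\ll Y/T^3}\leg{k}{q}e\Bigl(\frac{h^3\bar k^2}{q}\Bigr).
\]
Additive reciprocity replaces the modulus $q$ by $k^2$. Both steps are taken from Young's argument in \cite{Y1}. When $Y$ is the conductor $T^6$, the new modulus is no smaller than the old one.

However, the variable $q$ now carries no arithmetic weight: the factor $\mu(q)$ that appears when one averages $a_q(E)$ is absent. We can therefore apply Poisson summation in $h$ and $q$ together. The dual variables have sizes $u\ll Y/T^4$ and $m\ll Y/T^6$. Since the modulus is a square, stationary phase evaluates the complete sums; generically they are
\[
\leg{3u}{k}e\Bigl(-\frac{u^3\,\overline{27m}}{k^2}\Bigr).
\]
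A second application of reciprocity moves this phase to the small modulus $27m$, and the real phase that it creates cancels the one in the Fourier integral. What remains is the Jacobi symbol, to which we apply the P\'olya--Vinogradov inequality.

We carry out the transformation in \S2. In \S3 we evaluate the local factors, including the degenerate ones, and in \S4 we sum them. Theorem~\ref{thm-grh} is deduced in \S5.

\section{A reciprocity formula}

Let $W$ be smooth and supported in $[1/2,2]$. Let $R$ be a positive multiple of $24$, and let $A_0,B_0\in\Z$. For $Y\geq 2$, put
\[
S=\sum_{(A,B)\equiv(A_0,B_0)\bmod R}w\Bigl(\frac A{T^2},\frac B{T^3}\Bigr)\sum_{(q,R)=1}\fa_q(A,B)\,W\Bigl(\frac qY\Bigr).
\]
Only moduli $q>1$ occur. Both main theorems follow from the next estimate.

\begin{theorem}\label{thm-S}
There is an absolute constant $C_0$ such that, for $2\le Y\le T^7$,
\[
S\ll_{w,W,\epsilon}R^{C_0}T^\epsilon\bigl(T^{9/2}+YT^{-2}\bigr).
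\]
\end{theorem}

Since $|\fa_q|\le q$, we have $S\ll T^{19}$. We may therefore assume that $T$ is large and that $R\le T^{c_0}$ for a small absolute constant $c_0>0$. We write $Z=T^\epsilon$ with $\epsilon$ small, and we write $f\preceq g$ to mean $f\ll_\epsilon (RZ)^{O(1)}g$.

Set
\[
K=\frac{RY}{T^3},\qquad U=\frac{R^3Y}{T^4},\qquad M=\frac{R^4Y}{T^6}.
\]
For $k\ne0$, we always write $n=R|k|$ in \S\S2--4. Let $\varepsilon_q$ be $1$ or $i$ according as $q\equiv1$ or $3\pmod4$. For $(q,n)=1$, define
\[
\vartheta(h,q)=\varepsilon_q\leg{-Rk}{q}e\Bigl(-\frac{\bar q(hA_0+kB_0)}{R}\Bigr),
\]
where the Kronecker symbol is regarded as a Dirichlet character modulo $n$. Our complete sums are
\[
C(k;u,m)=n^{-2}\sum_{\substack{h,q\bmod n^2\\(q,n)=1}}\vartheta(h,q)\,e\Bigl(\frac{-R\bar qh^3+uh+mq}{n^2}\Bigr).
\]
Next, let $\hat w(\xi,\eta)=\iint w(a,b)e(a\xi+b\eta)\,da\,db$, and put
\[
\Omega(\xi,y,\eta)=y^{-3/2}W(y)\,\hat w(\xi/y,\eta/y)\,V(|\xi|/Z)\,V(|\eta|/Z).
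\]
The derivatives of $\Omega$ are bounded and rapidly decreasing, uniformly in $Z$. Our oscillatory integrals are
\[
J(\alpha,\beta,\eta)=\eta^{-2}\iint\Omega(\xi,y,\eta)\,e\Bigl(\frac{\xi^3/y-\alpha\xi-\beta y}{\eta^2}\Bigr)d\xi\,dy .
\]

\begin{proposition}\label{prop-dual}
We have
\[
S=\frac{T^9}{R^5Y^{3/2}}\sum_{k\ne0}\ \sum_{u,m\in\Z}C(k;u,m)\,J\Bigl(\frac uU,\frac mM,\frac kK\Bigr)+O(1).
\]
\end{proposition}

\begin{proof}
Insert \eqref{eq-aq} into $S$. By Poisson summation, the sum over $(A,B)$ equals
\[
\frac{T^5}{R^2}\sum_{j_1,j_2\in\Z}\hat w\Bigl(\frac{T^2h}{Rq},\frac{T^3k}{Rq}\Bigr)e\Bigl(-\frac{j_1A_0+j_2B_0}{R}\Bigr),
\qquad h=Rlx+qj_1,\quad k=Rl+qj_2 .
\]
As $l,x,j_1,j_2$ vary, $(h,k)$ runs once through the integer pairs with $(k,q)=1$. In particular, $k\neq0$. We have $(j_1,j_2)\equiv(\bar qh,\bar qk)\pmod R$ and $lx^3\equiv h^3\,\overline{Rk^2}\pmod q$. The sum over $y$ is $\varepsilon_q\bigl(\frac{-Rk}{q}\bigr)\sqrt q$. By reciprocity,
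\[
e\Bigl(\frac{h^3\,\overline{Rk^2}}{q}\Bigr)=e\Bigl(-\frac{R\bar qh^3}{n^2}\Bigr)e\Bigl(\frac{Rh^3}{qn^2}\Bigr).
\]
Therefore
\[
S=\frac{T^5}{R^2}\sum_{k\neq0}\ \sum_{\substack{h,q\\(q,n)=1}}\vartheta(h,q)\,e\Bigl(-\frac{R\bar qh^3}{n^2}\Bigr)\cdot
q^{-3/2}W\Bigl(\frac qY\Bigr)\hat w\Bigl(\frac{T^2h}{Rq},\frac{T^3k}{Rq}\Bigr)e\Bigl(\frac{Rh^3}{qn^2}\Bigr).
\]
Write $q=Yy$, $h=RY\xi/T^2$, and $k=K\eta$. Since $\hat w$ decays rapidly, inserting $V(|\xi|/Z)V(|\eta|/Z)$ costs $O(1)$. Poisson summation in $(h,q)$ modulo $n^2$ now gives the result.
\end{proof}

\section{Evaluation of the local factors}

For $m\ne0$, the stationary phase at every place is governed by the rational number
\[
\lambda=\frac{u^3}{27Rmn^2}.
\]

\subsection{The factors at finite primes}

Let $\psi_p$ be the standard additive character of $\Q_p$, normalized so that $\prod_p\psi_p(x)=e(x)$ for $x\in\Q$. By Hilbert reciprocity, $\bigl(\frac{-Rk}{q}\bigr)=\prod_{p\mid n}(-Rk,q)_p$. The Chinese remainder theorem then gives $C(k;u,m)=\prod_{p\mid n}C_p$, where
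\begin{equation}\label{eq-Cp}
C_p=|n|_p^{-2}\int_{\Z_p}\int_{\Z_p^\times}\vartheta_p(h,q)\,\psi_p\Bigl(\frac{-Rh^3/q+uh+mq}{n^2}\Bigr)dq\,dh .
\end{equation}
Here both measures are additive, and
\[
\vartheta_p(h,q)=(-Rk,q)_p\,\psi_p\Bigl(-\frac{hA_0+kB_0}{Rq}\Bigr),
\]
with an extra factor $\varepsilon_q$ when $p=2$. We put $C_p=1$ for $p\nmid n$, and $C_p^*=C_p\psi_p(\lambda)$ for $m\neq0$. Thus
\begin{equation}\label{eq-product}
C(k;u,m)\,e(\lambda)=\prod_pC_p^* .
\end{equation}

Fix $p$, let $v=v_p$, and write
\[
r=v(R),\qquad \kappa=v(k),\qquad N=v(n^2)=2r+2\kappa,\qquad \mu=v(m),\qquad \nu=v(u).
\]
For $um\ne0$, define $\omega_p=p^{\mu+\nu/2-1}$ if $p\mid(u,m)$, and $\omega_p=1$ otherwise. Note that $r=0$ forces $p\ge5$, and that terms $O(r)$ vanish in that case.

\begin{proposition}\label{prop-padic}
\begin{enumerate}
\item[\rm(a)] If $m\ne0$ and $p\nmid Rm$, then $C_p^*=\bigl(\frac{3Ru}{p^\kappa}\bigr)$.
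\item[\rm(b)] If $um\ne0$ and $p\mid Rm$, then $|C_p^*|\le p^{O(r)}\omega_p$. For fixed $u$, $m$, and $\kappa$, the value of $C_p^*$ depends only on $k/p^\kappa$ modulo $p^{\mu+O(r)}$.
\item[\rm(c)] Suppose that $C_p\ne0$. If $u=0$, then $\kappa\le\mu+O(r)$. If $m=0$, then $\kappa\le\nu+O(r)$.
\item[\rm(d)] Suppose that $u=m=0$. If $r>0$, then $|C_p|\le p^{4\kappa/3+O(r)}$. If $r=0$ and $\kappa\ge1$, then $|C_p|\le2p^{3\kappa/2-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $p\nmid n$, then $C_p=1$, and $v(\lambda)\ge-\mu$ when $m\ne0$, so all the claims are clear. Assume that $p\mid n$, and put $t=\max\{1,r\}$. The function $\vartheta_p$ is unchanged when $h$, $q$, or $k$ is multiplied by an element of $1+p^t\Z_p$.

For $d\in\{-1,3\}$, the map $s\mapsto s^d$ multiplies distances on $1+p^t\Z_p$ by $|d|_p$. It follows that
\begin{equation}\label{eq-vanish}
\int_{1+p^t\Z_p}\psi_p(\gamma s^d+\gamma's)\,ds=0\qquad\text{if }v(d\gamma)\ne v(\gamma')\text{ and }\min\{v(d\gamma),v(\gamma')\}<-t,
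\end{equation}
because the phase then maps the domain uniformly onto a ball of radius greater than $1$. Applied to the integral over $q$, this shows that $h$ contributes to \eqref{eq-Cp} only if
\begin{equation}\label{eq-support}
v(Rh^3)=\mu\qquad\text{or}\qquad\min\{v(Rh^3),\mu\}\ge N-t .
\end{equation}
Let $c=1$ if $r=0$, and $c=10r$ if $r>0$. We consider two cases.

\medskip
\noindent\emph{Case 1: $\mu<N-c$.} By \eqref{eq-support}, only those $h$ with $v(h)=a$ contribute, where $r+3a=\mu$. Applying \eqref{eq-vanish} to the integral over $h$ shows that $C_p=0$ unless $v(uh)=v(3Rh^3)$. We may therefore assume that
\[
\mu=r+3a,\qquad \nu=v(3)+r+2a
\]
for an integer $a\ge0$. In particular, $um\ne0$. Put
\[
h_0=-\frac{u^2}{9Rm},\qquad q_0=\frac{u^3}{27Rm^2}.
\]
Then $v(h_0)=a$ and $v(q_0)=0$. Substituting $(h,q)=(h_0x,q_0y)$ gives
\[
C_p^*=p^{N-a}\iint_{(\Z_p^\times)^2}\vartheta_p(h_0x,q_0y)\,\psi_p\bigl(\lambda G(x,y)\bigr)\,dx\,dy,\qquad G=\frac{x^3}{y}-3x+y+1 .
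\]
Let $j=-v(\lambda)=N-\mu>c$ and $i=\lfloor j/2\rfloor-v(3)$. One checks that $i\ge t$ and $3i\ge j$.

The integral over a residue class modulo $p^{\lceil j/2\rceil}$ vanishes unless
\[
\nabla G=\bigl(3(x^2/y-1),\,1-x^3/y^2\bigr)\equiv0\pmod{p^{\lfloor j/2\rfloor}}.
\]
This congruence forces $x\equiv y\equiv1\pmod{p^i}$. On that disc, $\vartheta_p$ is constant, and the terms of degree at least $3$ in the Taylor expansion of $\lambda G$ are integral. Hence
\[
C_p^*=p^{N-a}\,\vartheta_p(h_0,q_0)\iint_{(p^i\Z_p)^2}\psi_p\bigl(\lambda(3x^2-3xy+y^2)\bigr)\,dx\,dy .
\]
The last integral is unchanged when $\lambda$ is multiplied by the square of a unit. Thus $C_p^*$ depends on $k/p^\kappa$ only modulo $p^t$. We also have
\[
|C_p^*|\le p^{N-a-2i}\le p^{\mu-a+1+2v(3)}.
\]
This proves (b) when $r>0$. It also does so when $r=0$ and $a\ge1$, since then $p^{2a+1}\le p^{4a-1}=\omega_p$.

If $p\nmid Rm$, we are always in Case 1, and $C_p=0$ when $p\mid u$. When $p\nmid u$, we have $a=0$ and $j=N=2i$, so
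\[
C_p^*=\leg{q_0}{p}^{\kappa}=\leg{3Ru}{p}^{\kappa}.
\]
This proves (a).

\medskip
\noindent\emph{Case 2: $\mu\ge N-c$.} This is the only case in which $C_p$ can be nonzero when $um=0$, and the first claim in (c) follows at once. Let $a\ge0$ be the least integer with $r+3a\ge N-c$. By \eqref{eq-support}, we may restrict to $h\in p^a\Z_p$. On this ball, every factor in the integrand other than $\psi_p(uh/n^2)$ is invariant under translation of $h$ by $p^{a+c}\Z_p$. Therefore
\begin{equation}\label{eq-case2}
|C_p|\le p^{N-a},\qquad\text{and}\qquad C_p=0\ \text{ unless }\ \nu\ge N-a-c .
\end{equation}

Suppose first that $r>0$. Then $a=N/3+O(r)$, so we may assume that $3\nu\ge2N-O(r)$. This gives (c) and (d). It also gives
\[
|C_p|\le p^N\le p^{\min\{\mu,3\nu/2\}+O(r)}\le p^{O(r)}\omega_p
\]
when $um\ne0$. Now $C_p$ depends on $k/p^\kappa$ only modulo $p^N$, and $N\le\mu+O(r)$. Moreover,
\[
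v(\lambda)=3\nu-\mu-N+O(r)\ge-\mu-O(r).
\]
This completes the proof of (b) for $r>0$.

Now suppose that $r=0$. Then $\vartheta_p=(q/p)^\kappa$ and $a=\lceil(N-1)/3\rceil\ge1$. If $3a=N-1$, then \eqref{eq-case2} requires $\nu\ge2a$. If $3a\ge N$, the cubic term is integral, and $C_p=0$ unless $\nu\ge N-a$. In either case, we may assume that
\[
3\nu\ge2N-2=4\kappa-2 .
\]
This implies $\nu\ge\kappa$, proving (c). For $um\ne0$, it also implies $v(\lambda)\ge-\mu$. The phase in \eqref{eq-Cp} takes values in $p^{-1}\Z_p$ on our ball, and $\mu\ge1$, so the periodicity in (b) follows. If $\kappa\ge2$, then $|C_p|\le p^{N-1}\le p^\mu\le\omega_p$. If $\kappa=1$, then
\[
C_p=p\int_{\Z_p^\times}\leg qp\psi_p\Bigl(\frac{mq}{n^2}\Bigr)dq
\]
is a Gauss sum or zero, so $|C_p|\le p^{1/2}\le\omega_p$. This proves (b).

It remains to prove (d) for $r=0$. The integral over $q$ behaves as follows. It vanishes if $3v(h)<N-1$. If $3v(h)=N-1$, its absolute value is $p^{-1/2}$ for odd $\kappa$ and $p^{-1}$ for even $\kappa$. If $3v(h)\ge N$, it vanishes for odd $\kappa$ and is at most $1$ for even $\kappa$. For $\kappa=1,2,3,4,5$, we obtain the respective bounds
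\[
|C_p|\le0,\quad 2p^2,\quad 0,\quad p^5,\quad p^{13/2}.
\]
For $\kappa\ge6$, we obtain $|C_p|\le2p^{4\kappa/3}\le2p^{3\kappa/2-1}$.
\end{proof}

\subsection{The factor at infinity}

We need $J(\alpha,\beta,\eta)$ only for $T^{-5}\le|\eta|\le2Z$. We call it \emph{negligible} if it is
\[
O\bigl(T^{-100}(1+|\alpha|+|\beta|)^{-3}\bigr).
\]
Since $|C(k;u,m)|\le n^2$, the negligible terms contribute $O(1)$ to $S$. For $\beta\ne0$, put
\[
J^*(\alpha,\beta,\eta)=J(\alpha,\beta,\eta)\,e\Bigl(-\frac{\alpha^3}{27\beta\eta^2}\Bigr).
\]
When $(\alpha,\beta,\eta)=(u/U,m/M,k/K)$, we have $\alpha^3/(27\beta\eta^2)=\lambda$. Hence \eqref{eq-product} gives
\begin{equation}\label{eq-cancel}
C(k;u,m)\,J=J^*\prod_pC_p^* .
\end{equation}

\begin{proposition}\label{prop-real}
Let $b=\max\{|\beta|,\eta^2\}$. Then $J$ is negligible unless $b\le Z^4$ and $|\alpha|\le Zb^{2/3}$. It is also negligible if $\alpha=0$ and $|\beta|\ge Z\eta^2$. Whenever $b\ll Z^4$ and $\alpha\ll Zb^{2/3}$, we have
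\[
J\preceq b^{-2/3},\qquad\text{and}\qquad\eta\,\frac{\partial J^*}{\partial\eta}\preceq\frac{b^{1/3}}{|\beta|}\quad\text{if }\beta\ne0 .
\]
\end{proposition}

\begin{proof}
The derivatives of the phase in $y$ and $\xi$ are
\[
-(\xi^3/y^2+\beta)/\eta^2\qquad\text{and}\qquad(3\xi^2/y-\alpha)/\eta^2 .
\]
Repeated integration by parts in $y$ removes the region where $\max\{|\xi|^3,|\beta|\}\ge Z\eta^2$ and $|\xi|^3\not\asymp|\beta|$. All the integrations by parts below save an arbitrary power of $T$, also after differentiation in $\eta$.

\medskip
\noindent\emph{Case 1: $|\beta|\ge Z\eta^2$.} We may insert a smooth cutoff to $|\xi|\asymp|\beta|^{1/3}$. In particular, $J$ is negligible unless $|\beta|\ll Z^3$. Put $\xi=|\beta|^{1/3}x$, $\alpha'=\alpha|\beta|^{-2/3}$, and $\Lambda=|\beta|/\eta^2\ge Z$. The phase becomes
\[
\Lambda\bigl(x^3/y-\alpha'x-\operatorname{sgn}(\beta)\,y\bigr),\qquad |x|\asymp y\asymp1 .
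\]
Integration by parts in $x$ shows that $J$ is negligible unless $\alpha'\asymp1$. There is at most one critical point, and the Hessian determinant there is $3\Lambda^2x^4/y^4\ne0$. In the original variables, this point is
\[
\xi=-\frac{\alpha^2}{9\beta},\qquad y=\frac{\alpha^3}{27\beta^2},
\]
and the critical value is $\alpha^3/(27\beta\eta^2)$. Stationary phase with parameters \cite[\S7.7]{H} gives
\[
J^*=\eta^{-2}|\beta|^{1/3}\Lambda^{-1}\sigma(\Lambda,\eta)=|\beta|^{-2/3}\sigma(\Lambda,\eta),
\]
where $\sigma$, $\Lambda\,\partial_\Lambda\sigma$, and $\partial_\eta\sigma$ are uniformly bounded. Both estimates follow.

\medskip
\noindent\emph{Case 2: $|\beta|<Z\eta^2$.} We may insert a smooth cutoff to $|\xi|\ll\rho$, where $\rho=(Z\eta^2)^{1/3}$. If $|\alpha|$ exceeds a large multiple of $\rho^2$, each integration by parts in $\xi$ saves a factor $|\alpha|\rho/\eta^2\ge Z$. So $J$ is negligible unless $|\alpha|\le Zb^{2/3}$.

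When $\alpha\ll Zb^{2/3}$, the phase is $\preceq1$ on the support of the cutoff. Estimating trivially gives
\[
|J|+|\eta\,\partial_\eta J|\preceq\rho/\eta^2\preceq b^{-2/3}.
\]
Differentiating the exponential in the definition of $J^*$ contributes a further factor $|\alpha|^3/(|\beta|\eta^2)\preceq b/|\beta|$, as required.
\end{proof}

\section{The average of the singular series}

\subsection{The terms with $um=0$}

\begin{lemma}\label{lem-zero}
The terms with $um=0$ contribute $\preceq T^{9/2}$ to $S$.
\end{lemma}

\begin{proof}
Consider a nonzero, non-negligible term with $u=0$ and $m\ne0$. Propositions~\ref{prop-padic}(c) and~\ref{prop-real} give
\[
|k|\preceq|m|\preceq Mk^2/K^2 .
\]
Thus $Y\preceq|k|\preceq Y/T^3$, which is impossible when $c_0$ and $\epsilon$ are small. Similarly, if $m=0$ and $u\ne0$, then
\[
K|\eta|=|k|\preceq|u|\preceq U|\eta|^{4/3}.
\]
This gives $K\preceq U$, or $T\preceq1$, which is again impossible.

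For $u=m=0$, Proposition~\ref{prop-padic}(d) gives
\[
\sum_{k\ne0}\frac{|C(k;0,0)|}{|k|^{3/2+\epsilon}}\ll R^{O(1)}\prod_p\Bigl(1+2\sum_{\kappa\ge1}p^{-1-\kappa\epsilon}\Bigr)\ll_\epsilon R^{O(1)} .
\]
Since $J\preceq|\eta|^{-4/3}\preceq(K/|k|)^{3/2}$, these terms contribute $\preceq T^9Y^{-3/2}K^{3/2}\preceq T^{9/2}$.
\end{proof}

\subsection{The terms with $um\neq0$}

Put $\omega(u,m)=\prod_p\omega_p$. We call $(u,m)$ \emph{exceptional} if every prime not dividing $Rm$ divides $u$ to an even power.

\begin{lemma}\label{lem-omega}
For $0<U',M'\le T^{10}$, the sum of $\omega(u,m)$ over $0<|u|\le U'$ and $0<|m|\le M'$ is $\preceq U'M'$. The sum over the exceptional pairs in this range is $\preceq U'^{1/2}M'$.
\end{lemma}

\begin{proof}
Let $g$ be the product of the primes dividing $(u,m)$. Write $u=u_0u_1$ and $m=m_0m_1$, where $u_0$ and $m_0$ are the largest positive divisors composed of these primes. Then $\omega(u,m)=m_0u_0^{1/2}/g$, and for each $g$ there are $O(Z)$ choices of $(u_0,m_0)$.

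There are $O(M'/m_0)$ choices of $m_1$ and $O(U'/u_0)$ choices of $u_1$. For an exceptional pair, $|u_1|$ is a square times a divisor of $R$, which leaves $\preceq(U'/u_0)^{1/2}$ choices. Summing $1/g$ gives both claims.
\end{proof}

\begin{lemma}\label{lem-PV}
Let $0<|u|,|m|\le T^{10}$, and let $I$ be an interval on which $|k|\asymp K'$, where $1\le K'\le T^5$. Then
\[
\sum_{k\in I}\ \prod_pC_p^*\ \preceq\ \omega(u,m)\times
\begin{cases}
K'&\text{if $(u,m)$ is exceptional,}\\
|m|\,|u|^{1/2}&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
The first bound is immediate from Proposition~\ref{prop-padic}. For the second, write $k=\pm k_0k_1$, where $k_0,k_1>0$, every prime dividing $k_0$ divides $Rm$, and $(k_1,Rm)=1$. There are $\preceq1$ choices for $k_0$, by Rankin's trick. For fixed $k_0$ and sign, Proposition~\ref{prop-padic}(a),(b) gives
\[
\prod_pC_p^*=\leg{3Ru}{k_1}\varphi(k_1),
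\]
where $\varphi\preceq\omega(u,m)$ and $\varphi$ is periodic modulo $P=R^{O(1)}|m|$.

Expand $\varphi$ in Dirichlet characters $\chi$ modulo $P$. By Parseval's identity, the absolute values of the coefficients have sum $\preceq P^{1/2}\omega(u,m)$. Some prime not dividing $Rm$ divides $u$ to an odd power. Hence each $\chi(\cdot)\bigl(\frac{3Ru}{\cdot}\bigr)$ is a nonprincipal character modulo $12RP|u|$. By the P\'olya--Vinogradov inequality, its sum over any interval is $\preceq(P|u|)^{1/2}$, and the result follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm-S}]
By Proposition~\ref{prop-dual} and Lemma~\ref{lem-zero}, it remains to treat the terms with $um\ne0$. Divide them into $\preceq1$ dyadic blocks $|m|\asymp M'$, $|k|\asymp K'$. For a given block, put
\[
b=\max\{M'/M,\,(K'/K)^2\}.
\]
By Proposition~\ref{prop-real}, we may assume that $b\ll Z^4$ and restrict to $|u|\le U'$, where $U'\asymp ZUb^{2/3}$. We write each term as in \eqref{eq-cancel}.

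As a function of $k$ in the block, $J^*$ has supremum and total variation $\preceq b^{1/3}M/M'$. By partial summation and Lemmas~\ref{lem-omega} and~\ref{lem-PV}, the nonexceptional pairs contribute
\[
\preceq U'M'\cdot M'U'^{1/2}\cdot b^{1/3}M/M'\preceq U^{3/2}M^2 .
\]
For the exceptional pairs, we take absolute values and use $J^*\preceq b^{-2/3}$. Since $M'\le bM$, they contribute
\[
\preceq U'^{1/2}M'\cdot K'\cdot b^{-2/3}\preceq U^{1/2}MK .
\]
Altogether,
\[
S\preceq T^{9/2}+\frac{T^9}{Y^{3/2}}\bigl(U^{3/2}M^2+U^{1/2}MK\bigr)\preceq T^{9/2}+\frac{Y^2}{T^9}+\frac{Y}{T^2}.
\]
Since $Y\le T^7$, the middle term is at most the last.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $W(x)=V(x)-V(2x)$, and choose $j_0\geq0$ with $1\le Y/2^{j_0}<2$. Then
\[
V(q/Y)=V(2^{j_0}q/Y)+\sum_{0\le j<j_0}W(2^jq/Y).
\]
On positive integers prime to $6$, the first term is the indicator function of $q=1$. It contributes $X^{5/6}\int w+O(1)$. To each of the other $O(\log X)$ terms, we apply Theorem~\ref{thm-S} with $T=X^{1/6}$ and $R=24$, and we sum over the residue classes.
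\end{proof}

\section{The average of $\mu(n)a_n(E)$}

To prove Theorem~\ref{thm-grh}, we correct the Euler factors of the singular series at the bad primes and remove the nonminimal pairs. Theorem~\ref{thm-S} handles the corrections of small modulus. The Riemann hypothesis is used only to discard the rest. Throughout, $A\ll T^2$, $B\ll T^3$, and $\Delta\ne0$.

\subsection{Bad primes}

\begin{lemma}\label{lem-bad}
Let $p\ge5$ and $j\ge1$. Then $\fa_{p^j}\ll j\,p^{v_p(\gcd(A,B))/4}$, and $\fa_{p^j}=0$ for $j>2v_p(\Delta)+1$. If $p\parallel\Delta$, then $\fa_{p^2}=-1/p$ and $\fa_{p^j}=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
Let $f(x)=x^3+Ax+B$ and $\rho=\max\{|A|_p^{1/2},|B|_p^{1/3}\}$. The roots of $f$ sum to zero, so two of them are at distance $\rho$. Hence every $x$ is at distance at least $\rho$ from some root. It follows that the set of $x\in\Z_p$ with $p^i\mid f(x)$ has measure at most $3(p^i\rho)^{-1/2}$. Counting square roots of $f(x)$ gives $N_{p^j}/p^j\ll(j+1)\rho^{-1/2}$, which proves the first claim.

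Since $\Delta$ lies in the ideal $(f,f')$, the gradient of $f(x)-y^2$ has valuation at most $v_p(\Delta)$ at any solution modulo $p^{v_p(\Delta)+1}$. Hensel's lemma then gives $N_{p^{j+1}}=pN_{p^j}$ for $j\ge2v_p(\Delta)+1$.

If $p\parallel\Delta$, the singular point modulo $p$ does not lift modulo $p^2$. Thus $N_{p^j}=p^{j-1}(N_p-1)$ for $j\ge2$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem-square}
For $F\geq1$, the number of $(A,B)$ such that $f^2\mid\Delta$ for some integer $f>F$ is $O_\epsilon(T^{5+\epsilon}/F+T^{4+\epsilon})$.
\end{lemma}

\begin{proof}
There are $O(T^3)$ pairs with $A=0$. For $A\ne0$ and $f\le T^2$, the congruence $27B^2\equiv-4A^3\pmod{f^2}$ has
\[
O\bigl(T^\epsilon(T^3/f^2+1)\gcd(f,A^2)\bigr)
\]
solutions in our range. The greatest common divisor is $O(T^\epsilon)$ on average over dyadic ranges of $f$, so these terms give the stated bound.

If $f>T^2$, write $\Delta=jf^2$ with $0<|j|\ll T^2$. For each of the $O(T^4)$ pairs $(A,j)$, the equation $27B^2-jf^2=-4A^3$ has $O(T^\epsilon)$ solutions of size $O(T^3)$, by the divisor bound in quadratic algebras.
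\end{proof}

\subsection{Proof of Theorem~\ref{thm-grh}}

For $p\ge5$, let $\mathbf 1_p$ indicate that $p^4\nmid A$ or $p^6\nmid B$, and put
\[
D_p(s)=\sum_{j\ge0}\fa_{p^j}p^{-js},\qquad G_p(s)=\mathbf 1_p\cdot(1+\fa_pp^{-s})-D_p(s).
\]
Then $G_p=0$ unless $p\mid\Delta$. For squarefree $d$ prime to $6$, write
\[
\prod_{p\mid d}G_p(s)=\sum_{l\mid d^\infty}g_{d,l}(A,B)\,l^{-s}.
\]
The function $g_{d,l}$ is periodic modulo $d^6l$ and is bounded by $(dl)^{O(1)}$. For a minimal pair, we have $\fa_p=-a_p/p$ at every $p\ge5$. Expanding $\prod_{p\geq5}(D_p+G_p)$, we see that the sum in Theorem~\ref{thm-grh} equals
\begin{equation}\label{eq-expand}
\sideset{}{'}\sum_{A,B}w\Bigl(\frac A{T^2},\frac B{T^3}\Bigr)\sum_{d}\sum_{l\mid d^\infty}g_{d,l}(A,B)\sum_{(q,6d)=1}\fa_q(A,B)\,W\Bigl(\frac{lq}Y\Bigr),
\end{equation}
where the dash imposes minimality at $2$ and $3$.

Let $\sigma>0$ be small. Under the Riemann hypothesis, we have
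\[
L(E_{A,B},1+s)^{-1}\ll_\sigma\bigl(T(2+|s|)\bigr)^\sigma\qquad\text{for }\operatorname{Re}s\ge\sigma;
\]
see \cite[Theorem~5.19]{IK}. The product $\prod_{p\nmid6\Delta}D_p(s)$ differs from this function by an absolutely convergent Euler product and by bounded factors at the primes dividing $6\Delta$. We apply Mellin inversion on the line $\operatorname{Re}s=\sigma$, using Lemma~\ref{lem-bad} at the remaining primes. For fixed $(A,B)$ and $d\mid\Delta$, this bounds the sum over $q$ and any set of values of $l$ in \eqref{eq-expand} by
\begin{equation}\label{eq-pointwise}
O_\sigma\bigl(T^{O(\sigma)}\gcd(A,B)^{1/4}/d_1\bigr),
\end{equation}
where $d_1$ is the product of the primes $p\mid d$ with $p\parallel\Delta$.

Let $D=T^\tau$, where $\tau>0$ is small. We now discard the terms with $d>D$ or $l>D^5$. Let $\mathcal E$ be the set of pairs $(A,B)$ for which $\Delta$ has a square divisor exceeding $D$. We have $\sum_{A,B}\gcd(A,B)^{1/2}\ll T^5$. By \eqref{eq-pointwise}, Lemma~\ref{lem-square}, and the Cauchy--Schwarz inequality, the discarded terms with $(A,B)\in\mathcal E$ contribute $O(T^{5+O(\sigma)}D^{-1/4})$.

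Suppose that $(A,B)\notin\mathcal E$. If $d\le D$, then $\prod_{p\mid d}p^{v_p(\Delta)}\le D^2$, so $g_{d,l}=0$ for $l>D^5$ by Lemma~\ref{lem-bad}. If $d>D$, then $d_1>D^{1/2}$, and these terms contribute $O(T^{5+O(\sigma)}D^{-1/2})$.

For each $d\le D$ and $l\le D^5$, split $(A,B)$ into residue classes modulo $R=(6d)^6l$. When $\tau$ is small in terms of $\epsilon$, we have $Y/l\ge2$, so Theorem~\ref{thm-S} applies with $Y/l$ in place of $Y$. We conclude that \eqref{eq-expand} is
\[
\ll T^{5+O(\sigma)}D^{-1/4}+D^{O(1)}T^\sigma\bigl(T^{9/2}+T^{5-6\epsilon}\bigr).
\]
Choosing $\tau$ small in terms of $\epsilon$, and then $\sigma$ small in terms of $\tau$, gives Theorem~\ref{thm-grh}. \qed

\end{document}
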